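\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\proof}{\noindent{\it Proof.\/}\ }
\newcommand{\qed}{{\it Q.E.D.\/}\bigskip\par}
\newcommand{\remark}{\noindent{\bf Remark.}\ }
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rd}{\partial}
\numberwithin{equation}{section}

\begin{document}
\title{Toroidal Hirota equations and\\
Drinfeld--Sokolov--Bogoyavlensky hierarchies\\ of all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

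\begin{abstract}
We extend the Drinfeld--Sokolov hierarchy of every affine Kac--Moody
algebra, twisted or not, by flows of Bogoyavlensky type. The resulting
Lax system is shown to be equivalent to a system of bilinear equations
and, after normalizing the $\tau$ function, to the full toroidal
Casimir hierarchy. This gives a Lax formalism for the Hirota equations
of Billig and Iohara--Saito--Wakimoto, which was previously available
only in type $A$, and answers a question of Ikeda and Takasaki.
The key is a bilinear form of the recursion operator, which also yields
explicit breaking $N$-solitons in types $A$, $D$, $E$. Finally, we
construct finite-band solutions of the $\ell$-Bogoyavlensky hierarchy
with a moving spectral curve.
\end{abstract}

\section{Introduction}

The work of Date, Jimbo, Kashiwara and Miwa \cite{DJKM} explained
Hirota's bilinear equations by the symmetries of their solutions.
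Kac and Wakimoto \cite{KW} developed this idea for affine Lie algebras.
Billig \cite{B} and Iohara, Saito and Wakimoto \cite{ISW} then obtained
bilinear hierarchies from toroidal Lie algebras of types $A$, $D$, $E$.
The question of finding Lax pairs for them was raised in \cite{ISW}.

For $\fsl_2$, the first equation beyond the KdV hierarchy is
\begin{equation}\label{Hir}
 \left(D_x^3D_{y_0}+2D_{t_3}D_{y_0}-6D_xD_{y_1}\right)\tau\cdot\tau=0 .
\end{equation}
Ikeda and Takasaki \cite{IT} recognized it as a bilinear form of
Bogoyavlensky's equation \cite{Bog}
\begin{equation}\label{Bog}
 u_{y_1}=\tfrac14u_{xxy_0}+uu_{y_0}+\xi u_x,\qquad 2\xi_x=u_{y_0}.
\end{equation}
They introduced the $\ell$-Bogoyavlensky hierarchy, and derived from
its Lax formalism bilinear equations with $\fsl_\ell^{\rm tor}$
symmetry. The homogeneous picture was treated by Kakei, Ikeda and
Takasaki \cite{KIT} for $\fsl_2$, and by Wu and Yang \cite{WY} for
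$\fsl_\ell$ with any number of loop variables. These works use free
fermions, or their bosonization, and pseudo-differential operators.
The recent level $-1$ hierarchies of Yang \cite{Y} are also of type $A$.
To our knowledge, two problems posed in \cite{IT} have remained open:
the extension to the other simple Lie algebras, and the construction
of finite-band solutions of the hierarchy.

Our main purpose is to solve the first problem. We allow any affine
algebra, any integrable highest weight module of positive level
$\kappa$, and any number of additional loop variables. Fermions are
replaced by the generalized Casimir operators $\Omega_k$. We show that
the Bogoyavlensky flows of a vector-valued $\tau$ function $v$ are
exactly the equations
\begin{equation}\label{rec}
 (\Omega_0+2\kappa)\,D_{y_{n+1}}v\cdot v=\Omega_1\,D_{y_n}v\cdot v
 \qquad(n\ge0),
\end{equation}
of which (\ref{Hir}) is the lowest component. The result is sharper
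than that of \cite{IT} in type $A$ too. The bilinear equations of
\cite{IT} allow $\tau$ to be multiplied by any function of the $y_n$,
whereas those of \cite{B,ISW} do not. We prove that this factor can
always be chosen so that the latter equations hold.

The paper is arranged as follows. Section \ref{sec:rep} sets up the
bilinear equations. Section \ref{sec:lax} introduces the hierarchy in
Wilson--Sato form and in zero-curvature form, and proves that the two
agree (Theorem \ref{thm:lax}). Section \ref{sec:main} contains the main
result, Theorem \ref{thm:main}. As a consequence, every formal solution
of the lowest $2+1$-dimensional equation extends to the whole hierarchy
and has a $\tau$ function. Section \ref{sec:sol} gives breaking
solitons in types $A$, $D$, $E$, and solves the second problem of
\cite{IT}.

Several ingredients come from earlier work. For the affine case, the
relation between $\tau$ functions and dressing transformations is in
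\cite{HM}. The substitution $y_0\mapsto y_0+\sum y_nz^n$ is the
standard device for the self-dual Yang--Mills equation; see
\cite{T,KIT}. Recursion operators have long been used to produce
equations in $2+1$ dimensions \cite{GP}, and the bilinear form of the
KdV recursion operator is known \cite{U}.

We work over $\C$. Solutions are formal power series, and $\tau$
functions are assumed to have nonzero constant term.

\section{Bilinear equations from representation theory}\label{sec:rep}

\subsection{Loop algebras and highest weight modules}

Let $\widehat\g$ be the derived algebra of an affine Kac--Moody algebra,
with Chevalley generators $e_i,f_i$ $(0\le i\le l)$. Let $V$ be an
irreducible integrable module of positive level, with highest weight
$\varpi$ and highest weight vector $v_0$. Give $e_i$ and $f_i$ the
degrees $1$ and $-1$ if $\varpi(\alpha_i^\vee)>0$, and degree $0$
otherwise. By \cite[Chapter 8]{Kac}, this gradation is realized by a
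simple Lie algebra $\g$ with an automorphism of finite order $m$:
\[
 \widehat\g=\bigoplus_{p\in\frac1m\Z}\g_pz^p\oplus\C K,\qquad
 [Az^p,Bz^q]=[A,B]z^{p+q}+p\,\delta_{p+q,0}(A|B)K .
\]
Here $\g_p$ is the eigenspace with eigenvalue $e^{2\pi ip}$, the
subspace $\g_pz^p$ has degree $mp$, and $(\cdot|\cdot)$ is the
normalized Killing form. The element $K$ acts on $V$ as a number
$\kappa>0$. We put $\vartheta=z\rd_z$, and use the invariant form with
$(Az^p|Bz^q)=\delta_{p+q,0}(A|B)$ and $(K|\vartheta)=1$.
By the {\it vacuum case\/} we mean that $\widehat\g$ is untwisted and
$\varpi$ is a multiple of the fundamental weight $\varpi_0$. Then $m=1$.

Let $\G$ be the Lie algebra, without central term, of the series
$\sum A_pz^p$ with $p$ bounded above. We write $X=X_++X_-$ according
to the splitting $\G=\G_+\oplus\G_-$ into the parts $p\ge0$ and $p<0$.
We put $G_-=\exp\G_-$.

The module has a gradation $V=\bigoplus_{p\ge0}V_p$ with
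$\g_qz^qV_p\subset V_{p-q}$ and $V_0=\C v_0$. The algebra $\G$ acts
projectively on $\overline V=\prod_pV_p$, and $G_-$ acts linearly.
We have
\begin{equation}\label{stab}
 Xv_0\in\C v_0\iff X\in\G_+ .
\end{equation}
Indeed, if $X\in\G_-$ and $Y$ are root vectors for $-\alpha$ and
$\alpha$, then $YXv_0=(X|Y)(\varpi|\alpha)v_0$, and $(\varpi|\alpha)>0$.
For a commutative $\C$-algebra $R$, the symbols $\G(R)$, $G_-(R)$,
$\overline V(R)$ denote the same objects with coefficients in $R$.

\subsection{Generalized Casimir operators}

The Sugawara construction, in its twisted form if $m>1$
\cite[Chapter 12 and its exercises]{Kac}, gives operators
$L_k:V_p\to V_{p-k}$ such that $[L_k,X]=-z^k\vartheta X$.
Let $\{J_a\}$ and $\{J^a\}$ be dual homogeneous bases of
$\bigoplus\g_pz^p$. On $V\otimes V$ and on its completion we define
\[
 \Omega_k=\kappa(L_k\otimes1+1\otimes L_k)-\sum_a z^kJ_a\otimes J^a
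 -c\,\delta_{k,0}\qquad(k\in\Z).
\]
The constant $c$ is fixed by $\Omega_0(v_0\otimes v_0)=0$. Up to
normalization, these are the coset Virasoro operators of \cite{GKO}.
The vector $v_0\otimes v_0$ is killed by $\Omega_k$ for all $k\ge0$,
and also by $\Omega_{-1}$ in the vacuum case.

The operator $\Omega_0$ is that of Kac and Wakimoto. It equals
$(\varpi|\varpi)-\sum x_a\otimes x^a$, where the sum runs over dual
bases of the full Kac--Moody algebra. The module $V\otimes V$ is
completely reducible. On a summand of highest weight $\mu$, the
operator $\Omega_0$ acts as
$\frac12(2\varpi+\mu+2\rho\,|\,2\varpi-\mu)\ge0$. Therefore
\begin{equation}\label{inj}
 \Omega_0+2\kappa n\ \text{ is injective for every } n\ge1 .
\end{equation}

For $X\in\G$ we put
\[
 X^-=X\otimes1-1\otimes X,\qquad T(X)=\sum_a[J_a,X]\otimes J^a,
\]
where the bracket is that of $\G$.

\begin{lemma}\label{lem:comm}
For $X,Y\in\G$ and $Z=X-Y$, we have
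\[
 [\Omega_k,\,X\otimes1+1\otimes Y]=-T(z^kZ)-\kappa\,(z^k\vartheta Z)^- .
\]
In particular, $\Omega_k$ commutes with the diagonal action.
\end{lemma}
\proof
The central term of $[z^kJ_a,X]$ is $-\kappa(J_a|z^k\vartheta X)$. Hence
\[
 \Bigl[\sum_az^kJ_a\otimes J^a,\,X\otimes1\Bigr]
 =T(z^kX)-\kappa\,1\otimes z^k\vartheta X .
\]
Together with $[L_k,X]=-z^k\vartheta X$, this gives the case $Y=0$.
The operator $\Omega_k$ is symmetric in the two factors, while the
exchange of factors changes the signs of $T(Y)$ and $Y^-$. This gives
the case $X=0$.
\qed

\subsection{The orbit of $v_0$ and its tangent vectors}

The next lemma is a formal version of a theorem of Peterson and Kac
\cite{PK}. We include the argument because we need it over a ring.

\begin{lemma}\label{lem:PK}
Let $v\in\overline V(R)$, and assume that its $v_0$-component $\tau$ is
invertible. Then $\Omega_0(v\otimes v)=0$ if and only if
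$v=\tau W^{-1}v_0$ with $W\in G_-(R)$. In this case $W$ is unique, and
$\Omega_k(v\otimes v)=0$ for all $k\ge0$.
\end{lemma}
\proof
The ``if'' part and the last assertion follow from Lemma \ref{lem:comm},
and uniqueness follows from (\ref{stab}). For the converse, we may
assume that $v=v_0+u+(\text{higher terms})$ with $u\in V_p\otimes R$
and $p>0$. Then $\Omega_0(v_0\otimes u+u\otimes v_0)=0$. Take the
component of this equation in $v_0\otimes V_p$.

If $u_\alpha$ is the part of $u$ of weight $\varpi-\alpha$, the first
term contributes $v_0\otimes\sum_\alpha(\varpi|\alpha)u_\alpha$, and
every $(\varpi|\alpha)$ here is positive. The second term contributes
an element of $v_0\otimes\g_{-p}z^{-p}v_0\otimes R$. The space
$\g_{-p}z^{-p}v_0$ is spanned by weight vectors, so $u=Xv_0$ with
$X\in\g_{-p}z^{-p}\otimes R$. Now replace $v$ by $e^{-X}v$ and repeat.
The product of the exponentials converges in $G_-(R)$.
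\qed

We write $u\wedge v=u\otimes v-v\otimes u$. The following identity
expresses multiplication by $z$ on the tangent space of the orbit.

\begin{lemma}\label{lem:rec}
Let $v=\tau W^{-1}v_0$. For $X\in\G(R)$ and $n\ge1$, we have
\[
 \Omega_n(Xv\wedge v)=(\Omega_0+2\kappa n)(z^nXv\wedge v).
\]
\end{lemma}
\proof
Lemma \ref{lem:comm} gives
$[\Omega_k,X^-]=-2T(z^kX)-2\kappa(z^k\vartheta X)^-$. Since
$\vartheta(z^nX)-z^n\vartheta X=nz^nX$, it follows that
\[
 [\Omega_n,X^-]-[\Omega_0,(z^nX)^-]=2\kappa n\,(z^nX)^- .
\]
Apply this to $v\otimes v$, which is killed by $\Omega_0$ and $\Omega_n$.
\qed

\subsection{Toroidal bilinear equations}

Fix a countable family $\Lambda_j$ $(j\in E)$ of mutually commuting
elements of $\G_+$. The main example is the positive part of the
principal Heisenberg subalgebra, but any other choice is allowed, for
instance the homogeneous one. We introduce variables $t=(t_j)$ and
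$y=(y_0,y_1,\ldots)$, and put $R=\C[[t,y]]$ from now on. Our $y_n$ is
denoted by $y_{n\ell}$ in \cite{IT}.

\medskip
\noindent{\bf Notation.}
Each $y_n$, and each parameter $b_n$ below, may have $r\ge1$ components.
This corresponds to a toroidal algebra with $r+1$ loop variables.
We write all formulas as if $r=1$. For $r>1$, substitutions are made
componentwise, an equation with one $y$-derivative is imposed for each
component, and a product of a parameter with a $y$-derivative is a
scalar product. With this reading, the proofs in
Sections \ref{sec:rep}--\ref{sec:main} hold for every $r$.

\begin{defn}
A $\tau$ vector is an element $v\in\overline V(R)$ such that
$\rd_{t_j}v=\Lambda_jv$ for all $j$ and such that its $v_0$-component
$\tau$ is invertible.
\end{defn}

Thus $v=\exp(\sum t_j\Lambda_j)\,v|_{t=0}$. Hirota derivatives are
defined by
\[
 P(D_y)\,v\cdot v=
 P(\rd_{y'}-\rd_{y''})\,v(t,y')\otimes v(t,y'')\big|_{y'=y''=y}.
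\]
For the basic module of type $A$, $D$ or $E$ in the principal picture,
$v$ is determined by the scalar function $\tau$. Equations in
$V\otimes V$ then become Hirota equations for $\tau$, as in \cite{KW}.

Put $\eta(b,w)=\sum_{n\ge1}b_nw^n$, $\eta'(b,w)=\sum_{n\ge1}nb_nw^n$
and $\Omega(w)=\sum_k\Omega_kw^{-k}$. We define
\begin{multline*}
 \cB_v(w)=\Bigl(\Omega(w)+2\kappa\,\eta'(b,w)\sum_{i\ge0}w^{-i}D_{y_i}\Bigr)\\
 \times\exp\Bigl(\sum_{n\ge1}b_n(D_{y_n}-w^nD_{y_0})\Bigr)\,v\cdot v .
\end{multline*}
Let $k_0=2$ in the vacuum case and $k_0=1$ otherwise. The {\it toroidal
Casimir hierarchy\/} is the condition
\begin{equation}\label{tor}
 \cB_v(w)\ \text{ contains only powers } w^k \text{ with } k\ge k_0 .
\end{equation}
The coefficients of $w^0$ and $b_nw^0$ give
\begin{gather}
 \Omega_0(v\otimes v)=0,\label{KW}\\
 (\Omega_0+2\kappa n)\,D_{y_n}v\cdot v=\Omega_n\,D_{y_0}v\cdot v
 \qquad(n\ge1).\label{lin}
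\end{gather}

\remark
For the basic modules of types $A$, $D$, $E$, condition (\ref{tor}) is
Billig's system \cite[(2.14), (3.5)]{B}, reduced as usual to vectors
that do not depend on the variables dual to $y_1,y_2,\ldots$. His
generating series has an additional invertible factor
$e^{\varepsilon\eta(b,w)}$, and additional terms of order $w^2$. Neither
affects (\ref{tor}). The systems of \cite[Theorems 3.1, 3.2]{ISW} say
that the constant term in $w$ of $e^{\varepsilon\eta(b,w)}\cB_v(w)$
vanishes. They follow from (\ref{tor}), and they contain (\ref{KW}) and
(\ref{lin}).

\bigskip
\noindent{\bf Example 1.}
For the basic module of $\widehat{\fsl}_2$, put $w=\zeta^2$ and $x=t_1$.
By \cite{B}, the operator $\Omega(w)$ acts on
$\exp(\sum a_jD_{t_j})\tau\cdot\tau$ as
\[
 \frac14\Bigl(\sum_j(2ja_j\zeta^j+\zeta^{-j}D_{t_j})\Bigr)^2
 -\frac18\cosh\Bigl(\sum_j\bigl(4a_j\zeta^j-\tfrac2j\zeta^{-j}D_{t_j}\bigr)\Bigr)
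 +\frac18,
\]
where $j$ runs over the positive odd integers. In the coefficient of
$a_1$, the operator $\Omega_0+2$ gives $4D_x$, and $\Omega_1$ gives
$\frac23(D_x^3+2D_{t_3})$. So (\ref{lin}) with $n=1$ contains (\ref{Hir}).

\bigskip
The toroidal algebra acts on functions of $y$ through the operators
$Az^p\exp(ky_0+k\eta(y,z))$. In \cite{B,ISW}, solutions are obtained
from the fact that the toroidal Casimir operators commute with this
action. We need the same conclusion for twisted algebras and for formal
series, and we prove it directly.

\begin{proposition}\label{prop:sol}
Let $X(z,y_0)\in\G_-(\C[[y_0]])$, and put
$\widetilde X(y)=X(z,y_0+\eta(y,z))$. Then
$v=\exp(\sum t_j\Lambda_j)\exp(\widetilde X)\,v_0$ is a $\tau$ vector
and satisfies {\rm(\ref{tor})}.
\end{proposition}
\proof
The series $\widetilde X$ is a power series in $y$ with coefficients in
$\G$. The coefficient of $\prod y_n^{\alpha_n}$ in $\widetilde X^kv_0$
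has components only in the $V_p$ with $p\ge k/m-\sum n\alpha_n$. So the
exponential converges coefficientwise, and $\tau$ has constant term $1$.
By Lemma \ref{lem:comm}, it suffices to prove (\ref{tor}) at $t=0$.

Let $F(y',y'')$ be a power series with coefficients in the completion
of $V\otimes V$. We denote by $F|$ the result of the substitution
\begin{gather*}
 y_0'=y_0-\eta(b,w),\qquad y_0''=y_0+\eta(b,w),\\
 y_n'=y_n+b_n,\qquad y_n''=y_n-b_n\qquad(n\ge1).
\end{gather*}
The coefficient of each monomial in $y,b$ is then a polynomial in $w$,
which justifies the products below. Put
$D(w)=\sum_{i\ge0}w^{-i}(\rd_{y_i'}-\rd_{y_i''})$ and
\[
 \cB F=\Omega(w)(F|)+2\kappa\,\eta'(b,w)\,(D(w)F)| .
\]
For $Y=\widetilde X(y')\otimes1+1\otimes\widetilde X(y'')$, the Leibniz
rule gives
\begin{equation}\label{Leib}
 \cB(YF)-(Y|)\,\cB F=
 \Bigl([\Omega(w),Y|]+2\kappa\,\eta'(b,w)\,(D(w)Y)|\Bigr)F| .
\end{equation}

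Let $\delta=\sum_{k\in\Z}(z/w)^k$, $\epsilon=\eta(b,z)-\eta(b,w)$ and
$\dot X=\rd_{y_0}\widetilde X$. The two entries of $Y|$ are
$X(z,y_0+\eta(y,z)\pm\epsilon)$. Their difference is
$Z=2\epsilon\dot X(y)+O(\epsilon^2)$. Since $\delta\epsilon=0$, we have
$\delta Z=0$ and $\delta\,\vartheta Z=2\eta'(b,w)\,\delta\dot X(y)$.
Lemma \ref{lem:comm} now gives
\[
 [\Omega(w),Y|]=-2\kappa\,\eta'(b,w)\,(\delta\dot X(y))^- .
\]
On the other hand, $\rd_{y_i}\widetilde X=z^i\dot X$ and
$\sum_{i\ge0}(z/w)^i=\delta-\sum_{i\ge1}(w/z)^i$. Using
$\delta\epsilon=0$ again, we find
\[
 (D(w)Y)|=(\delta\dot X(y))^-+O(w).
\]
Since $\eta'(b,w)=O(w)$, the right-hand side of (\ref{Leib}) is $O(w^2)$.

Thus the condition $\cB F=O(w^{k_0})$ is preserved by $Y$. It holds for
$F=v_0\otimes v_0$. Each coefficient of $\cB F$ depends on only finitely
many homogeneous coefficients of $F$. Hence the condition holds for
$F=e^Y(v_0\otimes v_0)$, and for this $F$ we have $\cB F=\cB_v(w)|_{t=0}$.
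\qed

\section{Lax formalism of the hierarchy}\label{sec:lax}

\subsection{Wilson--Sato equations}

\begin{defn}
The Drinfeld--Sokolov--Bogoyavlensky hierarchy is the following system
for $W\in G_-(R)$:
\begin{align}
 \rd_{t_j}W\,W^{-1}&=-(W\Lambda_jW^{-1})_-\qquad(j\in E),\label{St}\\
 \rd_{y_n}W\,W^{-1}&=(z^n\,\rd_{y_0}W\,W^{-1})_-\qquad(n\ge1).\label{Sy}
\end{align}
\end{defn}

Put $Q_n=\rd_{y_n}W\,W^{-1}$. Since $z\G_+\subset\G_+$, equations
(\ref{Sy}) are equivalent to
\begin{equation}\label{Sy2}
 Q_{n+1}-zQ_n\in\G_+(R)\qquad(n\ge0).
\end{equation}
Equations (\ref{St}) and (\ref{Sy}) express the derivatives of the
coefficients of $\log W$ as polynomials in these coefficients and their
$y_0$-derivatives. A solution is therefore determined by its {\it
initial value\/} at $t=0$, $y_1=y_2=\cdots=0$. Existence will be proved
in Section \ref{sec:main}.

\subsection{Lax equations}

In this subsection we use the principal gradation, in which every $e_i$
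has degree $1$. Let $\G^{<k}$ be the part of $\G$ of principal degree
less than $k$. Multiplication by $z$ raises the principal degree by a
constant $h$, which is the Coxeter number in the untwisted case. Put
$\n=\G_+\cap\G^{<0}$. Then $\G^{<0}=\n\oplus\G_-$, and $\G_-$ is an ideal
of $\G^{<0}$. So each element of $\exp\G^{<0}$ factors as $S^{-1}W$ with
$S\in\exp\n$ and $W\in G_-$.

Let $\Lambda=\sum e_i$ and $\s=\operatorname{Ker}\operatorname{ad}\Lambda$.
We take for $\Lambda_j$ a homogeneous basis of the positive part of $\s$,
with $\Lambda_1=\Lambda$, and we put $x=t_1$. We recall the following
facts from \cite{DS}.
\begin{enumerate}
\item[(i)] The algebra $\s$ is abelian and graded, and has no component
of degree $0$. We have $z\s=\s$ and $\G=\s\oplus[\Lambda,\G]$.
\item[(ii)] An element of $\G(R)$ commutes with $\rd_x-\Lambda$ if and
only if it lies in $\s(R)$ and is independent of $x$.
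\item[(iii)] For $q\in(\G_+\cap\G^{<1})(R)$, there is
$U\in\exp\G^{<0}(R)$ such that
$\rd_x-\Lambda-q=U(\rd_x-\Lambda)U^{-1}$. The elements
$U\Lambda_jU^{-1}$ do not depend on the choice of $U$.
\end{enumerate}
In (iii), the usual remainder in $\s$ has been removed by integration
in $x$.

Put $d_n=\rd_{y_{n+1}}-z\rd_{y_n}$. We consider operators
\[
 \cL_j=\rd_{t_j}-B_j,\qquad \cM_n=d_n-A_n\qquad(j\in E,\ n\ge0)
\]
with $B_j,A_n\in\G_+(R)$, subject to
\begin{equation}\label{shape}
 q=B_1-\Lambda\in\G^{<1}(R),\quad
 B_j-U\Lambda_jU^{-1}\in\G^{<0}(R),\quad A_n\in\G^{<h}(R).
\end{equation}
The {\it Lax equations\/} are
\begin{equation}\label{Lax}
 [\cL_i,\cL_j]=[\cL_j,\cM_n]=[\cM_k,\cM_n]=0 .
\end{equation}
Each of them is a local equation in finitely many unknown functions.
Conjugation by $\exp\n(R)$ preserves (\ref{shape}) and (\ref{Lax}), and
is called a gauge transformation. The equations for the $\cL_j$ alone
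form the Drinfeld--Sokolov hierarchy. It is of KdV type when $\varpi$ is
fundamental, and of modified type when $\varpi$ is regular.

\begin{theorem}\label{thm:lax}
If $W$ solves {\rm(\ref{St})} and {\rm(\ref{Sy})}, then
\begin{equation}\label{dress}
 \cL_j=W(\rd_{t_j}-\Lambda_j)W^{-1},\qquad \cM_n=Wd_nW^{-1}
\end{equation}
satisfy {\rm(\ref{shape})} and {\rm(\ref{Lax})}. Conversely, every
solution of {\rm(\ref{shape})} and {\rm(\ref{Lax})} is gauge equivalent
to one of this form.
\end{theorem}
\proof
The operators (\ref{dress}) commute for any $W$. Their coefficients are
$B_j=\rd_{t_j}W\,W^{-1}+W\Lambda_jW^{-1}$ and $A_n=Q_{n+1}-zQ_n$. These
lie in $\G_+(R)$ precisely when (\ref{St}) and (\ref{Sy2}) hold.
Conditions (\ref{shape}) then hold with $U=W$.

For the converse, choose $U$ as in (iii). By (\ref{shape}),
\[
 U^{-1}\cL_jU=\rd_{t_j}-\Lambda_j-C_j,\qquad U^{-1}\cM_nU=d_n-C_n',
\]
where $C_j\in\G^{<0}(R)$, $C_1=0$ and $C_n'\in\G^{<h}(R)$. These
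operators commute with $\rd_x-\Lambda$, so $C_j,C_n'\in\s(R)$ by (ii).
Since $\s$ is abelian, equations (\ref{Lax}) reduce to
\begin{equation}\label{closed}
 \rd_{t_i}C_j=\rd_{t_j}C_i,\qquad \rd_{t_j}C_n'=d_nC_j,\qquad
 d_kC_n'=d_nC_k' .
\end{equation}

On $\G^{<0}(R)$, a telescoping sum gives
$\rd_{y_n}=-\sum_{i\ge0}z^{-i-1}d_{n+i}$. Accordingly, we put
\[
 C_n''=-\sum_{i\ge0}z^{-i-1}C_{n+i}'\in(\s\cap\G^{<0})(R).
\]
Then $C_{n+1}''-zC_n''=C_n'$. By (\ref{closed}), we have
$\rd_{t_j}C_n''=\rd_{y_n}C_j$, and
\[
 \rd_{y_k}C_n''=\sum_{i,i'\ge0}z^{-i-i'-2}\,d_{k+i'}C_{n+i}'
 =\rd_{y_n}C_k'' .
\]
So the form $\sum C_j\,dt_j+\sum C_n''\,dy_n$ is closed, and it has a
potential $\varphi\in(\s\cap\G^{<0})(R)$. This satisfies
$\rd_{t_j}\varphi=C_j$ and $d_n\varphi=C_n'$. Hence $Ue^\varphi$
conjugates $\rd_{t_j}-\Lambda_j$ and $d_n$ to $\cL_j$ and $\cM_n$.

Finally, write $Ue^\varphi=S^{-1}W$. After the gauge transformation by
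$S$, the operators have the form (\ref{dress}). Their coefficients lie
in $\G_+(R)$, so $W$ solves (\ref{St}) and (\ref{Sy}).
\qed

\subsection{Examples}

\noindent{\bf Example 2.}
In the vacuum case we have $\Lambda=e+zf_\theta$, where $e$ is a
principal nilpotent element of $\g$ and $f_\theta$ is a lowest root
vector. Also $A_0=a+za'$ with $a\in\g$ and $a'\in\n$. The lowest equation
$[\cL_1,\cM_0]=0$ reads
\begin{equation}\label{low}
 q_{y_1}=a_x+[a,e+q],\qquad -q_{y_0}=a'_x+[a',e+q]+[a,f_\theta].
\end{equation}
This is Bogoyavlensky's equation for $\g$. In the canonical gauge, $q$
has $l$ components $u$, and (\ref{low}) expresses $a$ and $a'$ through
$l$ components $\xi$ of $a$. What remains is the system
$u_{y_0}=\mathcal P_1\xi$, $u_{y_1}=\mathcal P_2\xi$, where
$\mathcal P_1,\mathcal P_2$ are, up to sign, the Hamiltonian operators of
\cite{DS}. For $\fsl_2$, with $q=-uE_{21}$ and $\xi=a_{12}$, it is
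\[
 u_{y_0}=2\xi_x,\qquad u_{y_1}=\tfrac12\xi_{xxx}+2u\xi_x+u_x\xi ,
\]
which is (\ref{Bog}).

\bigskip
\noindent{\bf Example 3.}
In the vacuum case for $\fsl_\ell$, we have $\Lambda_j=\Lambda^j$ with
$\ell\nmid j$. Put $z=\lambda^\ell$, and let $\Psi$ be the first entry of
$W\,{}^t(1,\lambda,\ldots,\lambda^{\ell-1})\,e^{\sum t_j\lambda^j}$.
This vector is killed by the $\cL_j$ and the $\cM_n$. The equation for
$\cL_1$ expresses all its entries, and also $z\Psi$, as differential
operators in $x$ applied to $\Psi$. Hence
$\Psi=(1+O(\lambda^{-1}))e^{\sum t_j\lambda^j}$ satisfies
\begin{equation}\label{scalar}
 P\Psi=z\Psi,\qquad \rd_{t_j}\Psi=\widetilde B_j\Psi,\qquad
 (\rd_{y_n}-z^n\rd_{y_0})\Psi=\widetilde A_n\Psi
\end{equation}
for some differential operators $P,\widetilde B_j,\widetilde A_n$ in $x$.
These are the linear equations of the $\ell$-Bogoyavlensky hierarchy
\cite{IT}.

Conversely, let $\Psi$ solve (\ref{scalar}). The $R[z]$-module spanned
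by its $x$-derivatives has a basis
$(\lambda^{i}+O(\lambda^{-1}))e^{\sum t_j\lambda^j}$, $0\le i<\ell$.
This basis defines a matrix $W=1+O(z^{-1})$ that solves (\ref{St}) and
(\ref{Sy}) for $\mathfrak{gl}_\ell$. Division by $(\det W)^{1/\ell}$,
which is independent of $t$, gives a solution for $\fsl_\ell$.

\section{Equivalence of the bilinear and Lax formalisms}\label{sec:main}

We return to an arbitrary commuting family $\Lambda_j$.

\begin{theorem}\label{thm:main}
For a $\tau$ vector $v$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $v=\tau W^{-1}v_0$, where $W$ solves {\rm(\ref{St})} and
{\rm(\ref{Sy})}.
\item[\rm(b)] $v$ satisfies {\rm(\ref{KW})} and {\rm(\ref{lin})}.
\item[\rm(c)] $v$ satisfies {\rm(\ref{KW})} and the bilinear recursion
{\rm(\ref{rec})}.
\item[\rm(d)] There is an invertible $f\in\C[[y]]$ such that $fv$
satisfies the toroidal Casimir hierarchy {\rm(\ref{tor})}.
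\end{enumerate}
Every solution $W$ arises in this way from a $\tau$ vector, which is
unique up to an invertible factor in $\C[[y]]$. Every element of
$G_-(\C[[y_0]])$ is the initial value of exactly one solution.
\end{theorem}
\proof
{\it Step 1: {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.}
By Lemma \ref{lem:PK}, each of these conditions implies that
$v=\tau W^{-1}v_0$ for a unique $W$, and that (\ref{KW}) holds. So we
assume this. Let $\equiv$ denote congruence modulo $Rv$. For
$X\in\G(R)$, it follows from (\ref{stab}) and the invertibility of
$\tau$ that
\begin{equation}\label{crit}
 Xv\wedge v=0\iff Xv\equiv0\iff WXW^{-1}\in\G_+(R).
\end{equation}
For any partial derivative $\rd$, we have $\rd v\equiv-(W^{-1}\rd W)v$.
Hence $\rd_{t_j}v=\Lambda_jv$ implies (\ref{St}).

Put $X_n=-W^{-1}Q_nW$, so that $D_{y_n}v\cdot v=X_nv\wedge v$.
By Lemma \ref{lem:rec}, equations (\ref{lin}) and (\ref{rec}) become,
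respectively,
\begin{gather*}
 (\Omega_0+2\kappa n)\bigl((X_n-z^nX_0)v\wedge v\bigr)=0,\\
 (\Omega_0+2\kappa)\bigl((X_{n+1}-zX_n)v\wedge v\bigr)=0 .
\end{gather*}
By (\ref{inj}) and (\ref{crit}), the first is equivalent to (\ref{Sy}),
and the second to (\ref{Sy2}).

\smallskip
{\it Step 2: {\rm(d)} implies {\rm(b)}.}
Equations (\ref{KW}) and (\ref{lin}) are part of (\ref{tor}). They are
unchanged when $v$ is multiplied by an invertible $f(y)$, because
$D_{y_n}(fv)\cdot(fv)=f^2D_{y_n}v\cdot v$.

\smallskip
{\it Step 3: existence.}
Write a given element of $G_-(\C[[y_0]])$ as $\exp(-X(z,y_0))$, and let
$\widetilde v$ be the $\tau$ vector of Proposition \ref{prop:sol}.
It satisfies (\ref{tor}). By Steps 1 and 2,
$\widetilde v=\widetilde\tau\,\widetilde W^{-1}v_0$ for a solution
$\widetilde W$. At $t=0$, $y_1=y_2=\cdots=0$, we have
$\widetilde v=e^Xv_0$. So the initial value of $\widetilde W$ is $e^{-X}$.
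A solution is determined by its initial value. Therefore every solution
is obtained in this way, and has a $\tau$ vector satisfying (\ref{tor}).

\smallskip
{\it Step 4: {\rm(a)} implies {\rm(d)}.}
Let $v$ satisfy (a), and let $\widetilde v$ be the $\tau$ vector given by
Step 3 for the same $W$. Then $\widetilde v=fv$ with $f\in R$ invertible.
Both vectors are killed by $\rd_{t_j}-\Lambda_j$, so $f$ is independent
of $t$. This proves (d), and also the uniqueness of $v$ up to a factor.
\qed

\remark
The factor $f$ in (d) cannot be omitted. The vector $v=(1+y_1)v_0$ in
the principal picture satisfies (a) with $W=1$. For $\fsl_\ell$, it also
satisfies the bilinear equations of \cite{IT}. However, the coefficient
of $b_1^2w^0$ in $\cB_v(w)$ is $-4\kappa\,v_0\otimes v_0$. So the
equations of \cite{B,ISW} are strictly stronger than those of \cite{IT},
and Theorem \ref{thm:main} shows that the difference lies only in the
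choice of $f$.

\bigskip
In the principal picture, Theorems \ref{thm:lax} and \ref{thm:main}
together give the Lax formalism for the toroidal Casimir hierarchy of
every type. They also show that the lowest equation has no solutions
other than those coming from the hierarchy.

\begin{corollary}
Let $r=1$, and let $\cL_1,\cM_0$ be operators of the form
{\rm(\ref{shape})} with coefficients in $\C[[x,y_0,y_1]]$. If
$[\cL_1,\cM_0]=0$, then the pair is gauge equivalent to the restriction
of a solution of the whole hierarchy. In particular, every formal power
series solution of {\rm(\ref{Bog})} or {\rm(\ref{low})} has a $\tau$
vector satisfying {\rm(\ref{tor})}.
\end{corollary}
\proof
As in the proof of Theorem \ref{thm:lax}, we have $U^{-1}\cM_0U=d_0-C'$,
where $C'$ takes values in $\s\cap\G^{<h}$ and is independent of $x$.
The equation $d_0\varphi=C'$ can be written as
$\rd_{y_0}\varphi=z^{-1}(\rd_{y_1}\varphi-C')$. It has a solution
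$\varphi(y_0,y_1)$ with values in $\s\cap\G^{<0}$, found by integration
in $y_0$ and descending induction on the principal degree.

Write $Ue^\varphi=S^{-1}W$. Then $W$ satisfies (\ref{St}) for $j=1$ and
(\ref{Sy}) for $n=1$. These two equations determine $W$ from its value at
$x=y_1=0$. So $W$ is the restriction of the solution of the hierarchy
with this initial value, which exists by Theorem \ref{thm:main}.
\qed

\section{Special solutions}\label{sec:sol}

In this section we take $r=1$ and use the principal picture.

\subsection{Breaking solitons of types $A$, $D$, $E$}

Let $V$ be the basic module of an untwisted algebra of type $A$, $D$ or
$E$, so that $\kappa=1$. We recall its principal realization
\cite[Chapter 14]{Kac}. Put $z=\lambda^h$ and $\omega=e^{2\pi i/h}$.
Let $\mathfrak h$ be a Cartan subalgebra of $\g$, identified with its
dual, and let $\sigma$ be a Coxeter transformation. Then $\s$ is the
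space of $\mathfrak h$-valued series with $H(\omega\lambda)=\sigma H(\lambda)$.

We have $\overline V=\C[[t]]$, and $\Lambda_j=H_j\lambda^j$ acts as
$\rd_{t_j}$. The element $H_1$ is regular. The dual elements
$H_{-j}\lambda^{-j}$, normalized by $(H_j|H_{-j})=h$, act as $jt_j$.
For $\alpha,\beta\in\mathfrak h$, put
\[
 \xi_\alpha(\mu)=\sum_{j\in E}(\alpha|H_j)\mu^jt_j,\qquad
 \gamma_{\alpha,\beta}(\mu,\mu')=
 \prod_{p=0}^{h-1}\Bigl(1-\frac{\omega^p\mu'}{\mu}\Bigr)^{(\alpha|\sigma^p\beta)} .
\]
Let $\beta_1,\ldots,\beta_N$ be roots, and let $z_j=\lambda_j^h$ be
distinct and nonzero. By \cite{KW}, the $N$-soliton
\[
 \tau^S=\sum_{I\subset\{1,\ldots,N\}}\ \prod_{j\in I}a_je^{\xi_{\beta_j}(\lambda_j)}
 \prod_{j,k\in I,\ j<k}\gamma_{\beta_j,\beta_k}(\lambda_j,\lambda_k)
\]
satisfies (\ref{KW}). To let the $\lambda_j$ move, we must correct both
the phases and the exponential factor. Choose $\nu_j\in\mathfrak h$ with
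$(\nu_j|\beta_j)=-1$, for example $\nu_j=-\beta_j/2$. Fixing branches of
the powers, we put
\begin{equation}\label{soliton}
 \tau=\exp\Bigl(\sum_j\xi_{\nu_j}(\lambda_j)\Bigr)\,\tau^S,\qquad
 a_j=c_j\prod_{k\ne j}\gamma_{\beta_j,\nu_k}(\lambda_j,\lambda_k).
\end{equation}

\begin{theorem}\label{thm:soliton}
Let $\lambda_j,c_j\in\C[[y]]$ solve the Riemann wave equations
\[
 \rd_{y_n}\lambda_j=\lambda_j^{nh}\,\rd_{y_0}\lambda_j,\qquad
 \rd_{y_n}c_j=\lambda_j^{nh}\,\rd_{y_0}c_j\qquad(n\ge1).
\]
Assume that, at the origin, the $z_j$ are distinct and that the $z_j$,
the $c_j$ and $\tau$ are nonzero. Then {\rm(\ref{soliton})} is a $\tau$
function of the hierarchy.
\end{theorem}
\proof
We first treat $c_j,\lambda_j$ as independent parameters, and regard
$v=\tau$ as an element of $\overline V$. The exponential factor in
(\ref{soliton}) belongs to $G_-$, so (\ref{KW}) holds. We write $u\to u'$
if
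\[
 \Omega_1(u\wedge v)=(\Omega_0+2)(u'\wedge v).
\]
This relation is linear, and multiples of $v$ may be added to either
side. Lemma \ref{lem:rec} says that $Xv\to zXv$ for $X\in\G$. We shall
prove that
\begin{equation}\label{eig}
 \rd_{c_j}v\to z_j\rd_{c_j}v,\qquad \rd_{\lambda_j}v\to z_j\rd_{\lambda_j}v .
\end{equation}

{\it Step 1.}
Put $u_j=c_j\rd_{c_j}v=a_j\rd_{a_j}v$. A polynomial $H(\lambda)\in\s$
acts as a derivation, and
\begin{equation}\label{Heis}
 Hv\equiv\sum_k(\beta_k|H(\lambda_k))\,u_k\pmod{\C v}.
\end{equation}
Since $H_1$ is regular and the $z_k$ are distinct, we can choose
$H=f(z)\Lambda$, with $f$ a polynomial, such that
$(\beta_k|H(\lambda_k))=\delta_{jk}$. Then $Hv\equiv u_j$ and
$zHv\equiv z_ju_j$. Hence $u_j\to z_ju_j$.

\smallskip
{\it Step 2.}
Let $u_j'$ be the derivative of $v$ with respect to $\lambda_j$, taken
with the $a_k$ and the exponential factor held fixed. Insert into
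$\tau^S$, next to the $j$-th soliton, a further soliton with root
$\beta_j$, parameter $\mu$ and amplitude $a$. Let $u(\mu)$ be the
coefficient of $a$ in the resulting vector. Step 1 applies to the new
soliton. Dividing by $a$ and putting $a=0$, we get
$u(\mu)\to\mu^hu(\mu)$.

The function $\gamma_{\beta_j,\beta_j}(\lambda_j,\mu)$ has a double zero
at $\mu=\lambda_j$. Therefore
\[
 a_ju(\mu)=u_j+(\mu-\lambda_j)u_j'+O((\mu-\lambda_j)^2).
\]
The terms of first order give
\begin{equation}\label{Jordan}
 u_j'\to z_ju_j'+h\lambda_j^{h-1}u_j .
\end{equation}

{\it Step 3.}
The projection of $\nu$ to the $\omega^{-i}$-eigenspace of $\sigma$ is
$h^{-1}\sum_p\omega^{ip}\sigma^p\nu$. It follows that multiplication by
$\rd_{\lambda_j}\xi_{\nu_j}(\lambda_j)$ is the action of
\[
 Y_j(\lambda)=\sum_{p=0}^{h-1}\frac{\omega^p\sigma^p\nu_j}{\lambda-\omega^p\lambda_j}\in\s,
\]
expanded at $\lambda=\infty$. The element $(z-z_j)Y_j$ is a polynomial,
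and its value at $\lambda_j$ is $h\lambda_j^{h-1}\nu_j$. Put
$\theta_{kj}=(\beta_k|Y_j(\lambda_k))$ for $k\ne j$. By (\ref{Heis}) and
$(\nu_j|\beta_j)=-1$, we obtain
\begin{equation}\label{Y}
 Y_jv\to z_jY_jv-h\lambda_j^{h-1}u_j+\sum_{k\ne j}(z_k-z_j)\theta_{kj}u_k .
\end{equation}
The definition of $a_k$ gives $\rd_{\lambda_j}\log a_k=-\theta_{kj}$ for
$k\ne j$. Thus
\[
 \rd_{\lambda_j}v=u_j'+Y_jv-\sum_{k\ne j}\theta_{kj}u_k
 +(\rd_{\lambda_j}\log a_j)\,u_j .
\]
Combining (\ref{Jordan}), (\ref{Y}) and Step 1, we get (\ref{eig}).

\smallskip
Now substitute the functions $\lambda_j(y),c_j(y)$. The Riemann wave
equations give $\rd_{y_{n+1}}\lambda_j=z_j\rd_{y_n}\lambda_j$ and
$\rd_{y_{n+1}}c_j=z_j\rd_{y_n}c_j$. By the chain rule and (\ref{eig}),
$\rd_{y_n}v\to\rd_{y_{n+1}}v$. This is (\ref{rec}), so
Theorem \ref{thm:main} applies.
\qed

\remark
The general solution of the Riemann wave equations is
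$\lambda_j=F_j(s_j)$, $c_j=G_j(s_j)$, where
$s_j=y_0+\sum_{n\ge1}y_nF_j(s_j)^{nh}$. So (\ref{soliton}) contains $2N$
arbitrary functions of one variable. In type $A$, we may take for
$\nu_j$ weights of the vector representation. Then (\ref{soliton}) is
the expansion of the Wronskian solution of \cite{IT}, up to a trivial
factor and a rescaling of the $c_j$.

\subsection{Finite-band solutions of the $\ell$-Bogoyavlensky hierarchy}

We use the scalar form (\ref{scalar}) and Krichever's method \cite{Kr}.
The idea of letting the branch points move is due to Korotkin \cite{Ko},
who applied it to the self-dual Yang--Mills equation for $SU(2)$ and
$SU(1,1)$. The data are as follows.
\begin{itemize}
\item A compact Riemann surface $\Gamma$ of genus $g$, and a function $z$
on $\Gamma$ whose only pole is a point $p_\infty$ of order $\ell$. Near
$p_\infty$ we write $z=\lambda^\ell$.
\item A non-special effective divisor $\Delta$ of degree $g$ on
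$\Gamma\setminus\{p_\infty\}$.
\end{itemize}
Let $z_1,\ldots,z_N$ be the distinct points of $\C$ that are branch points
of $z$ or lie under $\Delta$. Moving them slightly, with the monodromy
fixed, gives a holomorphic family of such data.

Let $\mathcal A$ be the Abel map based at $p_\infty$, and put
$Z=-\mathcal A(\Delta)-\mathcal K$, where $\mathcal K$ is the vector of
Riemann constants. Let $\Theta_j=\lambda^j+O(\lambda^{-1})$ be the Abelian
integral with no other pole and with zero $a$-periods. Denote its vector
of $b$-periods by $2\pi iU_j$. The Baker--Akhiezer function is
\begin{equation}\label{BA}
 \Psi=\exp\Bigl(\sum_jt_j\Theta_j(p)\Bigr)\,
 \frac{\theta(\mathcal A(p)+\sum t_jU_j+Z)\;\theta(Z)}
      {\theta(\mathcal A(p)+Z)\;\theta(\sum t_jU_j+Z)},
\end{equation}
read as a power series in $t$. Its finite poles are bounded by $\Delta$,
and $\Psi=(1+O(\lambda^{-1}))e^{\sum t_j\lambda^j}$ near $p_\infty$.

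We use Krichever's uniqueness lemma in the following form. Suppose that
the finite poles of $\Phi$ are bounded by $\Delta$, and that
$\Phi e^{-\sum t_j\lambda^j}$ has a pole of finite order at $p_\infty$.
Then $\Phi$ is a differential operator in $x$ applied to $\Psi$. Indeed,
subtracting multiples of the $\rd_x^k\Psi$ leaves a function of the form
$O(\lambda^{-1})e^{\sum t_j\lambda^j}$, which vanishes since $\Delta$ is
non-special.

\begin{theorem}\label{thm:band}
Let the points $z_i=z_i(y)$ satisfy
$\rd_{y_n}z_i=z_i^n\,\rd_{y_0}z_i$ for all $n\ge1$. Then
{\rm(\ref{BA})} solves the linear equations {\rm(\ref{scalar})} of the
$\ell$-Bogoyavlensky hierarchy.
\end{theorem}
\proof
The first two equations follow by applying the uniqueness lemma to $z\Psi$
and $\rd_{t_j}\Psi$. Consider $\Phi_i=(z-z_i)\rd_{z_i}\Psi$, where the
derivative is taken at fixed $z$. Away from the fibre over $z_i$, there
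are local coordinates independent of $z_i$, so the orders of the poles do
not increase there.

At a point over $z_i$ with ramification index $e\ge1$, use the coordinate
$s=(z-z_i)^{1/e}$. Then
\[
 \Phi_i=s^e\,\rd_{z_i}\Psi\big|_{s\ {\rm fixed}}-\frac se\,\rd_s\Psi .
\]
Again the order of the pole does not increase. Near $p_\infty$, we have
$\Phi_i=O(\lambda^{\ell-1})e^{\sum t_j\lambda^j}$. By the uniqueness
lemma, $\Phi_i=R_i\Psi$ for a differential operator $R_i$ in $x$.

The chain rule now gives
\[
 (\rd_{y_n}-z^n\rd_{y_0})\Psi
 =-\sum_i(\rd_{y_0}z_i)\,\frac{z^n-z_i^n}{z-z_i}\,R_i\Psi .
\]
Each quotient is a polynomial in $z$, and $zR_i\Psi=R_iP\Psi$. So the
right-hand side is a differential operator in $x$ applied to $\Psi$.
\qed

\remark
The initial values $z_i(y_0,0,0,\ldots)$ are arbitrary. So
Theorem \ref{thm:band} solves the Cauchy problem for every one-parameter
family of these data in which the ramification and the position of
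$\Delta$ are of constant type. For generic data, the Riemann--Hurwitz
formula gives $N=3g+\ell-1$ arbitrary functions of one variable.

\section{Conclusion}

We have attached a hierarchy of Bogoyavlensky type to every affine Lie
algebra and every integrable highest weight module of positive level. Its
Wilson--Sato equations are equivalent to the Kac--Wakimoto equation
together with the recursion (\ref{rec}). Up to a factor depending on $y$
alone, they are also equivalent to the full toroidal Casimir hierarchy.
In the principal picture they have a local zero-curvature form. The
correspondence of Ikeda and Takasaki is thereby extended to all types,
together with its converse.

Some questions are left open. The bilinear equations are vector-valued in
general, and are scalar Hirota equations when $V$ has a vertex operator
realization on the Heisenberg Fock space. We have proved the
zero-curvature description only for the principal Heisenberg subalgebra.
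Finite-band solutions have been written down only in type $A$, and the
other types should involve Prym varieties. Finally, the convergence of
the general formal solution has not been considered.

\end{document}
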